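\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\SP}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\overline T/\overline T_c}

\title{A scale-critical criterion for global existence of solutions of the Boltzmann equation for Bose--Einstein particles with anisotropic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We prove that the spatially homogeneous Boltzmann equation for Bose--Einstein particles has a unique global solution, converging to equilibrium, whenever the Lorentz norm $\|f_0\|_{L^{3/2,1}}$ of the initial datum is small compared with $(M_0M_2)^{1/4}$, where $M_0$ and $M_2$ are the mass and energy. No symmetry, boundedness or higher moment is assumed. For hard spheres and bounded data it suffices that $\|f_0\|_{L^\infty}$ be below an absolute constant, or that $\TT\ge C\|f_0\|_{L^\infty}^{4/3}$. We show that the exponent $4/3$ is optimal. The Lorentz space is optimal as well: for every $q>1$, data that blow up in arbitrarily short time are dense in $L^1_2\cap L^{3/2,q}$.

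\medskip
\noindent{\bf Keywords.} Boltzmann equation; Bose--Einstein particles; global existence; Radon transform; blow-up; hard sphere model.

\tableofcontents

\section{Introduction}

With Planck's constant scaled to one, the velocity distribution $f(t,v)\ge0$ of a dilute, spatially homogeneous Bose gas obeys
\begin{equation}\label{eq}
\partial_tf=Q(f):=\iint_{\R^3\times\SP}B(v-v_*,\sigma)\big[f'f'_*(1+f+f_*)-ff_*(1+f'+f'_*)\big]\dd\sigma\dd v_* .
\end{equation}
Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Throughout the paper $B(z,\sigma)$ is a measurable function of $(|z|,|z\cdot\sigma|)$ such that
\begin{equation}\label{kernel}
0\le B(z,\sigma)\le b|z|,\qquad a(r):=\inf_{|z|\ge r,\ \sigma\in\SP}\frac{B(z,\sigma)}{|z|}>0\quad\text{for all }r>0 .
\end{equation}
The hard sphere model is $B=b|z|$.

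Most of the theory of \eqref{eq} concerns isotropic solutions. They exist globally as measures \cite{Lu04}, and they can blow up and condense in finite time \cite{EV14,EV15,Lu13,Lu14}; see \cite{CL,LuoLiu} for their long time behavior. For hard spheres, Lu \cite{Lu14} showed that isotropic solutions stay regular if $\int f_0|v|^{-1}\dd v$ is small compared with $(M_0M_2)^{1/4}$, where $M_0,M_2$ are the mass and energy.

Much less is known without isotropy. Briant and Einav \cite{BE} constructed local solutions in weighted $L^\infty$ spaces, and Ouyang and Wu \cite{OW} treated perturbations of equilibrium and of vacuum. The cubic part of \eqref{eq} is the wave kinetic equation, which is locally well-posed in almost critical weighted $L^p$ spaces with $p\ge2$ \cite{GIT,AL}. The result closest to ours is due to Li and Lu \cite{LL}. For kernels with
\begin{equation}\label{LLkernel}
a_0\frac{|z|^{\beta+1}}{1+|z|^\beta}\le B(z,\sigma)\le b|z|,\qquad\beta\ge3,
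\end{equation}
they obtained a unique global bounded solution for continuous $f_0\in L^1_3\cap L^\infty_3$ with zero mean velocity, provided that
\begin{equation}\label{LLcond}
(\|f_0\|_{L^1}+\|f_0\|_{L^\infty})\Big(\frac{\|f_0\|_{L^1_3}}{\min\{M_0,M_2\}}\Big)^{4\beta}
\le2^{11-35\beta}\,\frac{(4\beta+2)^{2\beta+1}}{(4\beta+4)^{2\beta+2}}\Big(\frac{a_0}b\Big)^{2\beta+2}.
\end{equation}
This requires both the mass and the amplitude to be small, to a degree that depends on the shape of $f_0$. We replace \eqref{LLcond} by a condition that allows large mass and large amplitude, and that is scale invariant for hard spheres. We then prove two blow-up theorems which show in what sense the new condition is optimal.

\subsection{Definition of solutions}

Write $\la v\ra=(1+|v|^2)^{1/2}$, $\|f\|_p=\|f\|_{L^p(\R^3)}$ and $\|f\|_{L^p_s}=\|\la v\ra^sf\|_p$. The Lorentz space $L^{3/2,q}$, $1\le q<\infty$, has the quasi-norm
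\[
\|f\|_{3/2,q}=\Big(\int_0^\infty\big(\lambda\,|\{|f|>\lambda\}|^{2/3}\big)^q\,\frac{\dd\lambda}\lambda\Big)^{1/q}.
\]
These spaces increase with $q$, and $q=3/2$ gives $L^{3/2}$. We work in
\[
X=L^{3/2,1},\qquad\|f\|_X=\int_0^\infty|\{|f|>\lambda\}|^{2/3}\dd\lambda,\qquad Y=L^1_2\cap X,\qquad\|f\|_Y=\|f\|_{L^1_2}+\|f\|_X .
\]
Both are Banach spaces in which $C_c^\infty$ is dense and translations are continuous. Directly from the definition,
\begin{equation}\label{Xbasic}
\|f\|_X\le\|f\|_1^{2/3}\|f\|_\infty^{1/3},\qquad\int_E|f|\dd v\le|E|^{1/3}\|f\|_X .
\end{equation}

\begin{definition}
Let $0\le f_0\in Y$, $f_0\ne0$. A \emph{solution} of \eqref{eq} on $[0,T)$ is a function $0\le f\in L^\infty_{\rm loc}([0,T);Y)$ that conserves mass, momentum and energy and satisfies $f(t)=f_0+\int_0^tQ(f(s))\dd s$ in $L^1$ for all $t<T$. It is \emph{classical} if it is continuous in $(t,v)$, is $C^1$ in $t$, and satisfies \eqref{eq} at every point.
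\end{definition}

We show in Proposition \ref{local} that every such $f_0$ has a unique maximal solution. Its lifespan is denoted by $T_*(f_0)$. If $T_*<\infty$, then $\|f(t)\|_X\to\infty$ as $t\to T_*$, and hence also $\|f(t)\|_\infty\to\infty$.

\subsection{Moments and kinetic temperature}

Since \eqref{eq} commutes with translations in $v$, we take moments in the frame of the mean velocity $\bar v$:
\[
M_k=\int|v-\bar v|^kf\dd v,\qquad w=(M_2/M_0)^{1/2}.
\]
The ratio of the kinetic temperature to the critical temperature is (see \cite{LL})
\begin{equation}\label{temp}
\TT=c_T\,\frac{M_2}{M_0^{5/3}}=c_T\,\frac{w^2}{M_0^{2/3}},\qquad c_T=\frac{2\pi\,\zeta(3/2)^{5/3}}{3\,\zeta(5/2)}=7.73\ldots
\end{equation}
At least half of the mass lies in the ball $|v-\bar v|\le\sqrt2\,w$. So \eqref{Xbasic} gives
\begin{equation}\label{massX}
M_0\le5w\|f\|_X,\qquad\text{and consequently}\qquad\|f\|_X^2\le5\|f\|_\infty\,M_0w .
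\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
Assume \eqref{kernel}. Let $0\le f_0\in Y$, $f_0\ne0$, and put $\kappa=a(w/2)/b$, so that $\kappa=1$ for hard spheres. Suppose that
\begin{equation}\label{cond}
\|f_0\|_X^2\le2^{-32}\kappa^{9/2}(M_0M_2)^{1/2}.
\end{equation}
Then \eqref{eq} has a unique solution on $[0,\infty)$. It satisfies
\begin{equation}\label{Xbound}
\sup_{t\ge0}\|f(t)\|_X\le2^{11}\kappa^{-3/2}\|f_0\|_X,
\end{equation}
and as $t\to\infty$ it converges in $L^1_2$ to the Bose--Einstein distribution with the same mass, momentum and energy. If $f_0$ is bounded, then
\begin{equation}\label{supbound}
\sup_{t\ge0}\|f(t)\|_\infty\le\min\big\{2\|f_0\|_\infty+1,\ 2^{30}\kappa^{-9/2}\|f_0\|_\infty\big\}.
\end{equation}
For bounded $f_0$, moreover, $f$ is classical if $f_0$ is continuous, and $f\in L^\infty([0,\infty);L^1_3)$ if $f_0\in L^1_3$.
\end{theorem}

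\begin{corollary}\label{cor}
Let $0\le f_0\in L^1_2\cap L^\infty$, $f_0\ne0$. All conclusions of Theorem \ref{main} hold under either of the conditions
\[
{\rm(i)}\quad\|f_0\|_\infty\le2^{-35}\kappa^{9/2},\qquad\qquad{\rm(ii)}\quad\TT\ge2^{67}\kappa^{-9}\|f_0\|_\infty^{4/3}.
\]
\end{corollary}

\begin{remark}
Condition (i) already contains the theorem of \cite{LL}. Put $w_1=\min\{1,w\}$. Under \eqref{LLkernel} we have $\kappa\ge2^{-\beta-1}(a_0/b)w_1^\beta$. Since $\|f_0\|_{L^1_3}/\min\{M_0,M_2\}\ge w_1^{-2}$, condition \eqref{LLcond} implies
\[
\|f_0\|_\infty\le2^{11-35\beta}(a_0/b)^{2\beta+2}w_1^{8\beta}\le2^{-35}\kappa^{9/2}.
\]
\end{remark}

The next two theorems go in the opposite direction.

\begin{theorem}\label{radial}
Let $B=b|z|$. Let $f_0\in Y$ be nonnegative and radial, with $f_0\ge K>0$ on $\{|v|\le\rho\}$. If
\begin{equation}\label{blowcond}
K\rho^2\ge2^{17}(M_0M_2)^{1/4},
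\end{equation}
then $T_*(f_0)\le2^{28}/(bK^2\rho^4)$.
\end{theorem}

\begin{remark}\label{sharp}
Let $K\ge2^{37}$ and $\ell=2^{-37}K$. Take $f_0=K$ for $|v|\le1$, $f_0=K\ell^{-3}$ for $1<|v|\le\ell$, and $f_0=0$ elsewhere. Then
\[
\tfrac{4\pi}3K\le M_0\le\tfrac{8\pi}3K,\qquad\tfrac{4\pi}5K\ell^2\le M_2\le\tfrac{8\pi}5K\ell^2 .
\]
Thus \eqref{blowcond} holds with $\rho=1$, and the solution blows up, although $\TT\ge2^{-75}\|f_0\|_\infty^{4/3}$. Hence for hard spheres \emph{the temperature ratio that guarantees global existence for all data bounded by a large $K$ is of exact order $K^{4/3}$}. In these examples $\|f_0\|_X^2/(M_0M_2)^{1/2}$ is bounded by an absolute constant, so \eqref{cond} is optimal up to the value of the constant.
\end{remark}

\begin{theorem}\label{dense}
Assume \eqref{kernel} and $B\ge a|z|$ for some $a>0$. Let $1<q<\infty$ and $T>0$. Then the data $0\le f_0\in Y$ with $T_*(f_0)\le T$ are dense in the cone of nonnegative functions of $L^1_2\cap L^{3/2,q}$.
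\end{theorem}

\begin{remark}
Apply Theorem \ref{dense} near a datum for which $\|f_0\|_X^2/(M_0M_2)^{1/2}$ is very small. It follows that the global existence statement of Theorem \ref{main} becomes false, whatever the constant, if the norm in \eqref{cond} is replaced by that of $L^{3/2}$, or of any $L^{3/2,q}$ with $q>1$. The data we construct are unbounded and not radial. We know of no earlier blow-up result for anisotropic solutions of \eqref{eq}.
\end{remark}

\begin{remark}
The numerical constants and the powers of $\kappa$ are not optimized. We claim no optimality for kernels with $a(0+)=0$, and we do not continue solutions beyond blow-up. For radial data the hypothesis of \cite{Lu14} is, up to constants, weaker than \eqref{cond}; Theorem \ref{main} is its anisotropic counterpart.
\end{remark}

\subsection{Strategy and organization of the paper}

The proof of Theorem \ref{main} compares two rates. The cubic terms act at a rate of at most $Cb\|f\|_X^2$. This follows from Carleman's representation \cite{Ca} and the endpoint estimate of Oberlin and Stein \cite{OS} for the Radon transform, and it takes the place of the iterated gain operators of \cite{LL}. Binary collisions remove particles at a rate of order $b(M_0M_2)^{1/2}$. This second rate may be much smaller initially, but moment production restores it within a time of the order of its inverse. Condition \eqref{cond} says that the second rate dominates.

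Section 2 contains these estimates. Section 3 develops the local theory in $Y$. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4, and the blow-up theorems in Section 5.

\section{Estimates of collision operators}

The measure $B\dd\sigma\dd v_*\dd v$ is invariant under the exchanges $v\leftrightarrow v_*$, $v'\leftrightarrow v'_*$ and $(v,v_*)\leftrightarrow(v',v'_*)$; see \cite{Vi}. We call these the \emph{collision symmetries}. They give, whenever the integrals converge absolutely,
\begin{equation}\label{weak}
\int Q(f)\varphi\dd v=\frac12\iiint Bff_*(1+f'+f'_*)(\varphi'+\varphi'_*-\varphi-\varphi_*)\dd\sigma\dd v_*\dd v .
\end{equation}
With all integrals taken with respect to $\dd\sigma\dd v_*$, define
\[
L(f)=\iint Bf_*,\qquad Q^+(f,g)=\iint Bf'g'_*,\qquad P(f,g)=\iint Bf'g_*,\qquad R(f,g,h)=\iint Bf'g'_*h_* .
\]
The cubic part and the gain part of $Q$ are
\[
N(f)=R(f,f,f)+fQ^+(f,f)-2fP(f,f),\qquad G(f)=(1+f)Q^+(f,f)+R(f,f,f),
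\]
so that
\begin{equation}\label{split}
Q(f)=Q^+(f,f)-fL(f)+N(f)=G(f)-f\big(L(f)+2P(f,f)\big).
\end{equation}

\subsection{The cubic terms}

\begin{proposition}\label{key}
For $f,g\in X$ and every $v\in\R^3$,
\[
|Q^+(f,g)(v)|\le17b\|f\|_X\|g\|_X,\qquad|P(f,g)(v)|\le17b\|f\|_X\|g\|_X .
\]
\end{proposition}

\begin{proof}
We may assume $f,g\ge0$ and $B=|z|$. Let $\mathcal Rg(\omega,p)$ be the integral of $g$ over the plane $\{z:z\cdot\omega=p\}$. In Carleman's variables $v'=v+s\omega$, $v'_*=v+y$, $v_*=v+s\omega+y$ with $y\perp\omega$, we have $|v-v_*|\dd\sigma\dd v_*=4s\dd y\dd s\dd\omega$. Therefore
\begin{equation}\label{carleman}
\begin{aligned}
Q^+(f,g)(v)&=4\int_{\SP}\int_0^\infty f(v+s\omega)\,\mathcal Rg(\omega,v\cdot\omega)\,s\dd s\dd\omega,\\
P(f,g)(v)&=4\int_{\SP}\int_0^\infty f(v+s\omega)\,\mathcal Rg(\omega,v\cdot\omega+s)\,s\dd s\dd\omega .
\end{aligned}
\end{equation}
Both are at most $4\|F\|_{L^{3/2}(\SP)}\|g^\sharp\|_{L^3(\SP)}$, where
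\[
F(\omega)=\int_0^\infty f(v+s\omega)s\dd s,\qquad g^\sharp(\omega)=\sup_p\mathcal Rg(\omega,p).
\]

Suppose first that $f,g\in C_c^\infty$ take values in $[0,1]$. For a given value of $\int_0^\infty f(v+s\omega)s^2\dd s$, the quantity $F(\omega)$ is largest when $s\mapsto f(v+s\omega)$ is the indicator of an interval $[0,s_0]$. Thus
\[
F(\omega)\le\frac12\Big(3\int_0^\infty f(v+s\omega)s^2\dd s\Big)^{2/3},\qquad\|F\|_{L^{3/2}(\SP)}\le\frac12(3\|f\|_1)^{2/3}.
\]
For $g^\sharp$ we reprove the Oberlin--Stein estimate \cite{OS} with an explicit constant. Put $\hat g(\xi)=\int ge^{-i\xi\cdot z}\dd z$ and $I(\omega)=\int_0^\infty|\hat g(s\omega)|^2s^2\dd s$. The Fourier transform of $\mathcal Rg(\omega,\cdot)$ is $s\mapsto\hat g(s\omega)$. So for any $\lambda>0$,
\[
g^\sharp(\omega)\le\frac1\pi\int_0^\infty|\hat g(s\omega)|\dd s\le\frac1\pi\big(\lambda\|g\|_1+\lambda^{-1/2}I(\omega)^{1/2}\big).
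\]
The choice $\lambda^3=I(\omega)/\|g\|_1^2$ gives $g^\sharp\le\frac2\pi(\|g\|_1I)^{1/3}$. By Plancherel's theorem $\int I\dd\omega=(2\pi)^3\|g\|_2^2\le(2\pi)^3\|g\|_1$. Hence $\|g^\sharp\|_{L^3(\SP)}\le4\|g\|_1^{2/3}$. As $8\cdot3^{2/3}<17$, both forms are at most $17\|f\|_1^{2/3}\|g\|_1^{2/3}$.

For fixed $v$, each form is the integral of $f\otimes g$ against a positive measure on $\R^6$. The last bound therefore extends to indicators of open sets by monotone convergence, and then to indicators of measurable sets by outer regularity. Writing $f=\int_0^\infty\one_{\{f>\lambda\}}\dd\lambda$, and likewise $g$, completes the proof.
\end{proof}

In particular, the value of these forms at any given $v$ is unaffected by changing $f$ or $g$ on a null set.

\begin{proposition}\label{tri}
Let $\mathcal T$ be one of $R(f_1,f_2,f_3)$, $f_1Q^+(f_2,f_3)$, $f_1P(f_2,f_3)$. For every permutation $(i,j,k)$ of $(1,2,3)$,
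\begin{align}
\|\mathcal T\|_1&\le17b\|f_i\|_1\|f_j\|_X\|f_k\|_X,\label{tri1}\\
\sup_v|R(f_1,f_2,f_3)(v)|&\le17b\|f_i\|_\infty\|f_j\|_X\|f_k\|_X,\label{triinf}\\
\|\mathcal T\|_X&\le17b\|f_1\|_X\|f_2\|_X\|f_3\|_X .\label{triX}
\end{align}
For $s\ge0$, the map $(f_1,f_2,f_3)\mapsto\mathcal T$ is bounded on $L^1_s\cap X$. Also $\|Q^+(f,g)\|_X\le Cb\|f\|_Y\|g\|_Y$.
\end{proposition}

\begin{proof}
Proposition \ref{key} and the change $\sigma\mapsto-\sigma$ bound the $\dd\sigma\dd v_*$ integral of $B$ times two functions placed at any two of the points $v_*,v',v'_*$. This gives \eqref{triinf}. It also gives \eqref{tri1}, once a collision symmetry has moved the argument of $f_i$ to $v$.

For the two product terms, \eqref{triX} is immediate from Proposition \ref{key}. For $R$, combine \eqref{tri1}, \eqref{triinf} and \eqref{Xbasic} to get
\[
\|R(f_1,f_2,\one_E)\|_X\le17b\|f_1\|_X\|f_2\|_X|E|^{2/3},
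\]
and integrate over the level sets of $f_3$.

The weight $\la v\ra^2$ is at most the sum of $\la\cdot\ra^2$ over the three points occurring in $\mathcal T$. So the weighted bound follows from \eqref{tri1}. The last claim follows from \eqref{Xbasic}, Proposition \ref{key} and $\|Q^+(f,g)\|_1\le4\pi b\|f\|_{L^1_1}\|g\|_{L^1_1}$.
\end{proof}

Thus $N:Y\to Y$ and $Q:Y\to L^1$ are Lipschitz on bounded sets.

\subsection{Moment production and the collision frequency}

Put $U=(M_4/M_2)^{1/2}\in(0,\infty]$. The following Povzner-type estimate holds with no smallness assumption. In it the cubic terms enter only through $\Lambda$.

\begin{proposition}\label{moment}
Let $f$ be a solution on $[0,T]$, bounded in $L^1_6\cap L^\infty$. Let $r>0$, $a=a(r)$ and $\Lambda\ge17b\sup_{[0,T]}\|f(t)\|_X^2$. Put
\[
\gamma=\frac{2\pi}3aM_0,\qquad U_*=(6b/a)^{1/2}w+r+\Lambda/\gamma .
\]
Then, with the conventions $1/0=\infty$ and $1/\infty=0$,
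\begin{equation}\label{Uest}
\frac1{(U(t)-U_*)_+}\ge\gamma t+\frac1{(U(0)-U_*)_+},\qquad0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
We may take $\bar v=0$. By \eqref{weak},
\[
\frac{\mathrm d}{\mathrm dt}M_4=\iiint Bff_*(1+f'+f'_*)\big(|v|^2|v_*|^2-|v'|^2|v'_*|^2\big)\dd\sigma\dd v_*\dd v .
\]
The cubic part is at most $2\int|v|^4fP(f,f)\dd v\le2\Lambda M_4$. The positive quadratic part is at most $8\pi bM_2M_3$.

For the negative quadratic part, let $E=(|v|^2+|v_*|^2)/2$. Then $|v'|^2|v'_*|^2=E^2-(\sigma\cdot\xi)^2$, where $\xi=\frac12|v-v_*|(v+v_*)$ satisfies $|\xi|\le E$. Hence
\[
\int_{\SP}|v'|^2|v'_*|^2\dd\sigma\ge\frac{8\pi}3E^2\ge\frac{2\pi}3(|v|^4+|v_*|^4).
\]
Use $B\ge a(|v-v_*|-r)$ and Jensen's inequality $\int|v-v_*|f_*\dd v_*\ge M_0|v|$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}M_4\le8\pi bM_2M_3+2\Lambda M_4-2\gamma(M_5-rM_4).
\]
Now $M_4=M_2U^2$, and H\"older's inequality gives $M_3\le M_2U$ and $M_5\ge M_2U^3$. Therefore
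\[
\frac{\mathrm dU}{\mathrm dt}\le\gamma\big[6(b/a)w^2+(r+\Lambda/\gamma)U-U^2\big].
\]
When $U\ge U_*$, the right side is at most $-\gamma(U-U_*)^2$. Integration gives \eqref{Uest}.
\end{proof}

\begin{lemma}\label{freq}
For $0\le f\in L^1_4$, $f\ne0$, and all $v$, we have $L(f)(v)\ge8a(w/2)M_0w^2/(w+U)$.
\end{lemma}

\begin{proof}
Take $\bar v=0$. Put $z=v-v_*$ and $\varrho^2=|v|^2+w^2$. Since $\int|z|^2f_*\dd v_*=M_0\varrho^2$,
\[
\int_{|z|\ge w/2}|z|^2f_*\dd v_*\ge\frac34M_0\varrho^2 .
\]
By the Minkowski and Cauchy--Schwarz inequalities,
\[
\Big(\int|z|^4f_*\dd v_*\Big)^{1/2}\le M_0^{1/2}\big(|v|+(wU)^{1/2}\big)^2\le M_0^{1/2}\varrho^2(1+U/w).
\]
H\"older's inequality now gives $\int_{|z|\ge w/2}|z|f_*\dd v_*\ge(3/4)^{3/2}M_0\varrho/(1+U/w)$. Finally, $\varrho\ge w$ and $4\pi(3/4)^{3/2}>8$.
\end{proof}

\section{Local solutions}

\subsection{A stability estimate}

We call $0\le f\in L^\infty([0,T];Y)$ an \emph{approximate solution with error} $e\in L^1([0,T];Y)$ if
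\[
f(t)=f(0)+\int_0^t(Q(f)+e)\dd s\quad\text{in }L^1,\qquad\|f(t)\|_{L^1_2}=\|f(0)\|_{L^1_2}+\int_0^t\!\!\int\la v\ra^2e\dd v\dd s .
\]
Such an $f$ is continuous in $L^1$, hence in $L^1_2$ by Scheff\'e's lemma. We always use a representative that is absolutely continuous in $t$ for almost every $v$. The $L^1_2$ part of the next proof follows the uniqueness theory of the classical equation \cite{MW,LM}.

\begin{proposition}\label{stab}
Let $f,g$ be approximate solutions on $[0,T]$ with errors $e_1,e_2$, and put $e=|e_1|+|e_2|$. Suppose that, for some $A\ge1$ and all $t\in(0,T]$, the quantities
\[
\|f(t)\|_Y,\qquad\|g(t)\|_Y,\qquad\|f(t)\|_1^{-1},\qquad t\|f(t)\|_{L^1_3},\qquad\int_0^T\|e\|_Y\dd s
\]
are at most $A$. Put $h=f-g$ and $\eta=\|h(0)\|_1+\int_0^T\|e\|_1\dd s$. Then, with $C=C(A,T,B)$,
\begin{equation}\label{stabest}
\sup_{[0,T]}\|h(t)\|_Y\le C\Big(\|h(0)\|_Y+\int_0^T\|e\|_Y\dd s+\int_0^T\eta\,\|f(s)\|_{L^1_3}\dd s\Big).
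\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the bracket in \eqref{stabest}, and let $W(t)=\sup_{s\le t}\|h(s)\|_Y$. Since $Q:Y\to L^1$ is Lipschitz on bounded sets,
\begin{equation}\label{h1}
\|h(t)\|_1\le\eta+CtW(t).
\end{equation}
We will also use
\begin{equation}\label{Lh}
L(|h|)\le C\big(\la v\ra\|h\|_1+\|h\|_{L^1_1}\big).
\end{equation}

{\bf Step 1.} We estimate $h$ in $X$. By \eqref{split},
\[
\int_0^TfL(f)\dd s\le f(0)+\int_0^T(G(f)+e)\dd s,
\]
and the right side is bounded in $X$ by Proposition \ref{tri}. From \eqref{kernel} we have $L(f)\ge c\la v\ra-C$ with $c>0$. Hence $\|\int_0^T\la v\ra f\dd s\|_X\le C$. Next,
\[
\partial_th+L(g)h=-fL(h)+Q^+(f,f)-Q^+(g,g)+N(f)-N(g)+e_1-e_2,
\]
where $L(g)\ge0$. So Proposition \ref{tri}, \eqref{h1} and \eqref{Lh} give
\[
\|h(t)\|_X\le\|h(0)\|_X+C\sup_{s\le t}\|h(s)\|_1+CtW(t)+\int_0^t\|e\|_X\dd s\le C\mathcal E+CtW(t).
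\]

{\bf Step 2.} We estimate $h$ in $L^1_2$. We have $f'f'_*-g'g'_*\le h'_+f'_*+f'(h_+)'_*$. On $\{h>0\}$ we have $gL(g)-fL(f)\le-h_+L(f)+fL(|h|)$. Therefore
\[
\partial_th_+\le2Q^+(h_+,f)-h_+L(f)+fL(|h|)+|N(f)-N(g)|+e .
\]
For $t>0$ every term lies in $L^1_2$, because $h_+\le f\in L^1_3$. By the collision symmetries,
\[
\int\la v\ra^2\big(2Q^+(h_+,f)-h_+L(f)\big)\dd v=\int\la v\ra^2fL(h_+)\dd v .
\]
With \eqref{Lh} and \eqref{h1}, this yields for almost every $t$
\[
\frac{\mathrm d}{\mathrm dt}\|h_+\|_{L^1_2}\le C\|f\|_{L^1_3}\|h\|_1+C\|h\|_Y+\|e\|_Y\le C\eta\|f\|_{L^1_3}+CW(t)+\|e\|_Y .
\]
Integrate over $[s,t]$ and let $s\to0$. Since $\|h\|_{L^1_2}=2\|h_+\|_{L^1_2}-\int\la v\ra^2h\dd v$ and $|\int\la v\ra^2h\dd v|\le\mathcal E$, we get $\|h(t)\|_{L^1_2}\le C\mathcal E+CtW(t)$.

{\bf Step 3.} The two steps give $W(\tau)\le C\mathcal E$ for some $\tau=\tau(A,T,B)>0$. For $t\ge\tau$ we have $\|f(t)\|_{L^1_3}\le A/\tau$. Repeating the argument on finitely many further intervals of length $\tau$ proves \eqref{stabest}.
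\end{proof}

\subsection{Cutoff equations and existence}

\begin{proposition}\label{local}
Let $0\le f_0\in Y$, $f_0\ne0$. There is a unique maximal solution $f$ with datum $f_0$, and $f\in C([0,T_*);Y)$. If $T_*<\infty$, then $\|f(t)\|_X\to\infty$ as $t\to T_*$. For every $T<T_*$ the following hold on $[0,T]$.

{\rm(a)} Inequality \eqref{Uest} holds, with no further assumption on $f_0$.

{\rm(b)} If $f_0$ is bounded, so is $f$. If in addition $f_0\in L^1_s$ with $s>2$, then $f$ is bounded in $L^1_s$.

{\rm(c)} If $f_0$ is bounded and continuous, then $f$ is classical.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $f_0$ be bounded with compact support. For large $n$, let $Q_n$ be the collision operator with kernel $B\one_{\{|v|^2+|v_*|^2\le n^2\}}$. This kernel respects the collision symmetries, and $Q_n$ is locally Lipschitz on $L^\infty(\{|v|\le n\})$. So the cutoff equation $\partial_tf^n=Q_n(f^n)$, $f^n(0)=f_0$, has a local solution that conserves mass, momentum and energy. It is nonnegative: solve first with $|f^n|$ in the gain term and in the loss frequency, and apply Duhamel's formula.

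We have $f^n(t)\le f_0+\int_0^tG(f^n)\dd s$, and by Section 2
\[
\|G(f)\|_X\le C(\|f\|_Y^2+\|f\|_Y^3),\qquad\|G(f)\|_\infty\le17b\|f\|_X^2(1+2\|f\|_\infty).
\]
Thus there is $\tau>0$, depending only on $b$ and an upper bound for $\|f_0\|_Y$, such that all $f^n$ exist on $[0,\tau]$, satisfy $\|f^n\|_Y\le2\|f_0\|_Y$, and are uniformly bounded in $L^\infty$. For $s>2$,
\[
\la v'\ra^s+\la v'_*\ra^s-\la v\ra^s-\la v_*\ra^s\le C_s\big(\la v\ra^{s-1}\la v_*\ra+\la v\ra\la v_*\ra^{s-1}\big).
\]
By \eqref{weak} it follows that
\[
\frac{\mathrm d}{\mathrm dt}\|f^n\|_{L^1_s}\le C(1+2\|f^n\|_\infty)\|f^n\|_{L^1_2}\|f^n\|_{L^1_s}.
\]
So the $f^n$ are bounded in $L^\infty\cap L^1_s$, in terms of the norm of $f_0$ in that space only.

Each $f^n$ is an approximate solution with error $e_n=Q_n(f^n)-Q(f^n)$. The bound in $L^1_6$ gives $\|e_n\|_{L^1_2}\le Cn^{-3}$. Since $f^n$ is supported in $\{|v|\le n\}$, we have $\|e_n\|_\infty\le Cn$. By \eqref{Xbasic}, $\|e_n\|_Y\to0$ uniformly on $[0,\tau]$. By Proposition \ref{stab}, $f^n$ converges in $C([0,\tau];Y)$. The limit is a solution with the same bounds, and Proposition \ref{moment} applies to it.

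{\bf Step 2.} For general $f_0$, put $f_{0,n}=\min\{f_0,n\}\one_{\{|v|\le n\}}$. Let $f_n$ be the solutions from Step 1, which are defined on a common interval $[0,\tau]$. Then $f_{0,n}\to f_0$ in $Y$. Since $f_0\in L^1_2\cap L^{3/2}$, we also have $\|f_0-f_{0,n}\|_1\le Cn^{-1/2}$. For $f_n$ we have $U(0)\le2n$, so \eqref{Uest} gives
\[
\|f_n(t)\|_{L^1_3}\le C(1+\min\{n,1/t\}).
\]
Proposition \ref{stab} now yields, for $m\ge n$,
\[
\sup_{[0,\tau]}\|f_n-f_m\|_Y\le C\big(\|f_{0,n}-f_{0,m}\|_Y+n^{-1/2}\log n\big)\longrightarrow0 .
\]
The limit $f\in C([0,\tau];Y)$ is a solution. By Fatou's lemma it satisfies (a) and (b) on $[0,\tau]$.

{\bf Step 3.} By (a), $t\|f(t)\|_{L^1_3}$ is bounded on $(0,\tau]$. So Proposition \ref{stab}, with $\eta=0$, shows that any solution with datum $f_0$ coincides with $f$ there. Restarting the construction gives the unique maximal solution. The blow-up criterion follows from the way $\tau$ depends on $\|f_0\|_Y$ and from the conservation of the $L^1_2$ norm. Properties (a) and (b) pass from each interval to the next.

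For (c), put
\begin{equation}\label{Omega}
\Omega(f)=Q^+(f,f)-2P(f,f)-L(f),\qquad\text{so that}\qquad Q(f)=Q^+(f,f)+R(f,f,f)+f\,\Omega(f).
\end{equation}
The map $(t,v)\mapsto f(t,v+\cdot)$ is continuous into $Y$. By Proposition \ref{key} and \eqref{triinf}, the functions $Q^+(f,f)$, $R(f,f,f)$ and $\Omega(f)$ are therefore continuous in $(t,v)$. Solving the linear ordinary differential equation given by \eqref{Omega} for each $v$ produces a classical representative of $f$.
\end{proof}

\begin{corollary}\label{pert}
Let $\tilde f\in C([0,T];Y)$ be an approximate solution with error $e$. Suppose that $\|\tilde f(t)\|_Y$, $\|\tilde f(t)\|_{L^1_3}$ and $\|\tilde f(t)\|_1^{-1}$ are at most $A$. Let $0\le g_0\in Y$, and put
\[
\varepsilon=\|g_0-\tilde f(0)\|_Y+\int_0^T\|e\|_Y\dd s .
\]
If $\varepsilon$ is small enough in terms of $A,T,B$, then $T_*(g_0)>T$, and the solution $g$ satisfies $\sup_{[0,T]}\|g-\tilde f\|_Y\le C(A,T,B)\,\varepsilon$.
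\end{corollary}

\begin{proof}
As long as $\|g-\tilde f\|_Y\le1$, Proposition \ref{stab} gives $\|g-\tilde f\|_Y\le C\varepsilon$. Conclude by continuity in time and the blow-up criterion.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $\bar v=0$ and $a=a(w/2)=\kappa b$. Recall that $(M_0M_2)^{1/2}=M_0w$. Put
\[
X_*=2^{11}\kappa^{-3/2}\|f_0\|_X,\qquad\Lambda=17bX_*^2,\qquad\nu=b\kappa^{3/2}M_0w,\qquad\theta=\Lambda/\nu .
\]
By \eqref{cond},
\begin{equation}\label{theta}
\theta=17\cdot2^{22}\kappa^{-9/2}\,\frac{\|f_0\|_X^2}{M_0w}\le\frac{17}{1024}<\frac1{60}.
\end{equation}
Let $T<T_*$ be such that $\|f(t)\|_X\le X_*$ on $[0,T]$.

\medskip
{\bf Step 1.} We bound the collision frequency from below. Apply Proposition \ref{local}(a) with $r=w/2$. We have $\nu/\gamma=\frac3{2\pi}\kappa^{1/2}w\le w/2$, so $\Lambda/\gamma\le w/2$. For $1/(2\nu)\le t\le T$ we obtain
\[
w+U(t)\le w+U_*+\frac1{\gamma t}\le(6/\kappa)^{1/2}w+3w\le8\kappa^{-1/2}w .
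\]
Lemma \ref{freq} gives $L(f(t))\ge\nu$ for these $t$. Consequently, for $0\le s\le t\le T$ and all $v$,
\begin{equation}\label{decay}
\exp\Big(-\int_s^tL(f)\dd\tau\Big)\le2e^{-\nu(t-s)}.
\end{equation}

{\bf Step 2.} We close the estimate in $X$. Let $E_s^t=\exp\big(-\int_s^t(L(f)+2P(f,f))\dd\tau\big)$. By \eqref{split},
\begin{equation}\label{duhamel}
f(t)=E_0^tf_0+\int_0^tE_s^t\,Q^+(f,f)\dd s+\int_0^tE_s^t\big(fQ^+(f,f)+R(f,f,f)\big)\dd s .
\end{equation}
The middle term is at most $f(t)$, so its $L^1$ norm is at most $M_0$. By Proposition \ref{key} and \eqref{decay} it is also at most $2\theta$. Hence its $X$ norm is at most $(2\theta M_0^2)^{1/3}$. By \eqref{massX},
\[
2\theta M_0^2=34\kappa^{-3/2}X_*^2\,\frac{M_0}w\le170\kappa^{-3/2}X_*^2\|f_0\|_X=170\cdot2^{-11}X_*^3\le(X_*/2)^3 .
\]
By \eqref{triX} and \eqref{decay}, the last term of \eqref{duhamel} has $X$ norm at most $4\theta X_*$. Therefore
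\[
\|f(t)\|_X\le\Big(2^{-11}+\frac12+\frac1{15}\Big)X_*\le\frac35X_*,\qquad0\le t\le T .
\]
By continuity, $\|f(t)\|_X\le X_*$ on all of $[0,T_*)$. So $T_*=\infty$ and \eqref{Xbound} holds. Inequality \eqref{decay} now holds for all times, and $M_4$ is bounded on $[1,\infty)$.

\medskip
{\bf Step 3.} Let $f_0$ be bounded. By Proposition \ref{local}(b), $K=\sup_{[0,T]}\|f(t)\|_\infty$ is finite for each $T$. From \eqref{duhamel} and \eqref{triinf},
\[
K\le\|f_0\|_\infty+2\theta(1+2K),\qquad\text{whence}\qquad K\le2\|f_0\|_\infty+3\theta .
\]
By \eqref{theta} and \eqref{massX}, $3\theta\le\min\{1,\ 255\cdot2^{22}\kappa^{-9/2}\|f_0\|_\infty\}$. This proves \eqref{supbound}. The statements about continuity and $L^1_3$ follow from Proposition \ref{local}(b),(c) and the bound on $M_4$.

\medskip
{\bf Step 4.} We show that $\{f(t):t\ge1\}$ is relatively compact in $L^1_2$. For $|\xi|\le1$, write $\tau_\xi f=f(\cdot+\xi)$ and $h=\tau_\xi f-f$. Then
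\[
\partial_th+L(f)h=-\big(\tau_\xi L(f)-L(f)\big)\tau_\xi f+(\tau_\xi-1)Q^+(f,f)+N(\tau_\xi f)-N(f).
\]
Let $\epsilon(\xi)$ be the supremum over $t$ of the sum of the $L^1$ norms of the first two terms on the right. By \eqref{tri1}, $\|N(\tau_\xi f)-N(f)\|_1\le12\Lambda\|h\|_1$. So \eqref{decay} gives
\[
\sup_t\|h(t)\|_1\le\|h(0)\|_1+\frac{2\epsilon(\xi)}\nu+24\theta\sup_t\|h(t)\|_1,\qquad24\theta<\frac12 .
\]
In view of the Kolmogorov--Riesz theorem and the bound on $M_4$, it remains to show that $\epsilon(\xi)\to0$ as $\xi\to0$.

First replace $f$ by $f^\flat=\min\{f,n\}\one_{\{|v|\le n\}}$. This changes the two terms by $O(\|f-f^\flat\|_{L^1_1})$ in $L^1$. The change is small for large $n$, uniformly in $t$ and $\xi$, because $f$ is bounded in $Y$.

Next, for fixed $n$, approximate $B$ in $L^1(\{|z|\le2n+1\}\times\SP)$ by a kernel that is smooth and compactly supported as a function of $(|z|,z\cdot\sigma/|z|)\in(0,\infty)\times(-1,1)$. This again makes a uniformly small change.

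For such a kernel the first term is $O(|\xi|)$. Moreover, Lions' theorem \cite{Li} states that for such a kernel $Q^+$ is bounded from $L^1\times L^2$ to $H^1(\R^3)$. Since $Q^+(f^\flat,f^\flat)$ is supported in a fixed ball, the second term is also $O(|\xi|)$ in $L^1$. Hence $\epsilon(\xi)\to0$.

\medskip
{\bf Step 5.} We prove convergence to equilibrium. Let $\Sigma(x)=(1+x)\log(1+x)-x\log x$, and define
\[
S(f)=\int\Sigma(f)\dd v,\qquad D(f)=\frac14\iiint B\,(\Pi_+-\Pi_-)\log\frac{\Pi_+}{\Pi_-}\dd\sigma\dd v_*\dd v,
\]
where $\Pi_+=f'f'_*(1+f)(1+f_*)$ and $\Pi_-=ff_*(1+f')(1+f'_*)$. Since $0\le\Sigma(f)\le\la v\ra^2f+Ce^{-|v|^2}$, the entropy $S$ is continuous on the nonnegative cone of $L^1_2$. By Fatou's lemma, $D$ is lower semicontinuous there. We claim that
\begin{equation}\label{H}
S(f(t_2))-S(f(t_1))\ge\int_{t_1}^{t_2}D(f(t))\dd t,\qquad1\le t_1\le t_2 .
\end{equation}
Let $f_\varepsilon$ be the solution with $f_\varepsilon(t_1)=f(t_1)+\varepsilon e^{-|v|^2}$. By Corollary \ref{pert}, $f_\varepsilon\to f$ in $C([t_1,t_2];Y)$ as $\varepsilon\to0$. By Proposition \ref{local}(a), $f_\varepsilon$ is bounded in $L^1_4$. Duhamel's formula gives $f_\varepsilon\ge\varepsilon e^{-|v|^2-C\la v\ra}$, so $0\le\Sigma'(f_\varepsilon)\le C_\varepsilon\la v\ra^2$. By Proposition \ref{tri}, all terms of $\int Q(f_\varepsilon)\Sigma'(f_\varepsilon)\dd v$ converge absolutely, and the collision symmetries turn this integral into $D(f_\varepsilon)$. Thus \eqref{H} holds with equality for $f_\varepsilon$. Letting $\varepsilon\to0$ proves the claim.

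Since $S(f(t))$ is bounded, there are $t_n\to\infty$ with $D(f(t_n))\to0$. By Step 4 we may assume that $f(t_n)\to g$ in $L^1_2$. Then $D(g)=0$. As $B>0$ for $z\ne0$, the function $m=g/(1+g)$ satisfies $m'm'_*=mm_*$ almost everywhere. A nonzero, nonnegative $L^1_2$ function with this property is a Maxwellian \cite{Vi}. Hence
\[
g=\big(e^{c_1+c_2|v|^2}-1\big)^{-1},\qquad c_1\ge0,\quad c_2>0 .
\]
In fact $c_1>0$, because $g\in X$ while $|v|^{-2}\one_{\{|v|<1\}}\notin X$.

Any other limit point $\tilde g$ of $f(t)$ as $t\to\infty$ has the same mass and energy as $g$. By \eqref{H} it also has the same entropy. Since $\Sigma'(g)=c_1+c_2|v|^2$,
\[
\int\big[\Sigma(g)+\Sigma'(g)(\tilde g-g)-\Sigma(\tilde g)\big]\dd v=0 .
\]
The strict concavity of $\Sigma$ forces $\tilde g=g$. So $f(t)\to g$ in $L^1_2$, and the theorem is proved.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor}]
Condition (i) implies \eqref{cond} by \eqref{massX}. Condition (ii) and \eqref{temp} give $\|f_0\|_\infty^{2/3}M_0^{1/3}\le2^{-32}\kappa^{9/2}w$, which implies \eqref{cond} by \eqref{Xbasic}.
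\end{proof}

\section{Proofs of Theorems \ref{radial} and \ref{dense}}

\subsection{Radial blow-up}

The proof of Theorem \ref{radial} rests on the positivity of the cubic term for convex test functions, due to Lu \cite{Lu13} and to Escobedo and Vel\'azquez \cite{EV15}. Iterations over shrinking energy scales appear in those papers and in \cite{CL,LuoLiu}. For Remark \ref{sharp} we need a version that is invariant under scaling.

\begin{proof}[Proof of Theorem \ref{radial}]
{\bf Step 1.} By uniqueness, $f(t)$ is radial. Let $F_t$ be the image of $f(t)\dd v$ under $v\mapsto|v|^2$; it has no atoms. Apply \eqref{weak} to $\varphi(|v|^2)$, where $\varphi(x)=(s-x)_+$ and $s>0$.

Consider the quadratic part. Suppose $|v_*|\le|v|$. Then one of $v',v'_*$ has modulus at most $|v|$, so $\varphi'+\varphi'_*-\varphi-\varphi_*\ge-\varphi_*$. Also $|v-v_*|\le2|v|$. Since $M_1\le(M_0M_2)^{1/2}$, the quadratic part is at least
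\[
-\mu\int\varphi\dd F_t,\qquad\mu=8\pi b(M_0M_2)^{1/2}.
\]

By the isotropic form of the collision integral \cite{Lu04,CL}, written in our normalization, the cubic part equals
\[
2b\iiint_{x_*>0}\frac{\min\{x,y,z,x_*\}^{1/2}}{(xyz)^{1/2}}\big[\varphi(x)+\varphi(x_*)-\varphi(y)-\varphi(z)\big]\dd F_t(x)\dd F_t(y)\dd F_t(z),
\]
where $x_*=y+z-x$. Order the three variables and sum over permutations. The result is $4b$ times the integral over $x<y<z$ of
\[
\frac{\varphi(z+y-x)+\varphi(z-y+x)-2\varphi(z)}{(yz)^{1/2}}
+\one_{\{x+y>z\}}\frac{(x+y-z)^{1/2}}{(xyz)^{1/2}}\big[\varphi(z)+\varphi(x+y-z)-\varphi(x)-\varphi(y)\big].
\]
Both terms are nonnegative by convexity. Keep only the first, restricted to $y>s$. Then
\[
H(t,s)=e^{\mu t}\int(s-x)_+\dd F_t(x),\qquad s\in\R,
\]
satisfies, for $s>0$,
\begin{equation}\label{Hineq}
\partial_tH(t,s)\ge4b\iint_{s<y<z}\frac{H(t,s+y-z)}{(yz)^{1/2}}\dd F_t(y)\dd F_t(z).
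\end{equation}
In particular, $H$ is nondecreasing in both variables. With $m_0=\frac{8\pi}{15}K\rho^3$, the hypothesis on $f_0$ gives
\begin{equation}\label{seed}
H(0,s)\ge m_0\,s\,(s/\rho^2)^{3/2},\qquad0<s\le\rho^2 .
\end{equation}

{\bf Step 2.} Put
\[
s_j=2^{-8j}\rho^2,\qquad m_j=8^{-j}m_0,\qquad t_0=0,\qquad t_{j+1}-t_j=2^{27}(j+1)^2\frac{s_j}{bm_j^2}.
\]
Since $\sum_{j\ge0}(j+1)^24^{-j}<3$, we have $t_j\uparrow t_\infty\le2^{28}/(bK^2\rho^4)$. By \eqref{blowcond}, $e^{\mu t_\infty}\le2$. Suppose that $T_*>t_\infty$. We prove by induction that
\begin{equation}\label{ind}
H(t_j,s_j)\ge m_js_j .
\end{equation}
For $j=0$ this is \eqref{seed}. Assume \eqref{ind} for $j$. Then
\begin{equation}\label{massj}
F_t([0,s_j])\ge m_j/2,\qquad t_j\le t\le t_\infty .
\end{equation}
Suppose that \eqref{ind} fails for $j+1$. For $t_j\le t\le t_{j+1}$ we then have
\[
F_t([0,s_{j+1}/2])\le\frac{2H(t,s_{j+1})}{s_{j+1}}\le\frac{m_j}4,\qquad\text{so}\qquad F_t((s_{j+1}/2,s_j])\ge\frac{m_j}4 .
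\]
Let $n=j+1$ and $\eta=s_{j+1}/(4n)$. Divide $(s_{j+1}/2,s_j]$ into at most $2^{10}n$ intervals of length $\eta$. By the Cauchy--Schwarz inequality, the pairs $y<z$ lying in a common interval have $F_t\otimes F_t$ measure at least $m_j^2/(2^{15}n)$. Hence \eqref{Hineq} gives
\[
\partial_tH(t,s)\ge\lambda H(t,s-\eta),\qquad\lambda=\frac{bm_j^2}{2^{13}ns_j},\qquad0<s\le\frac{s_{j+1}}2 .
\]
Apply this $n$ times, and note that $\lambda(t_{j+1}-t_j)=2^{14}n$. With \eqref{seed} we get
\[
H(t_{j+1},s_{j+1}/2)\ge\frac{(2^{14}n)^n}{n!}\,H(0,s_{j+1}/4)\ge2^{14n}\,2^{-5-9n}\,m_{j+1}s_{j+1}\ge m_{j+1}s_{j+1}.
\]
This contradicts the failure of \eqref{ind} for $j+1$, and completes the induction.

By \eqref{massj} and \eqref{Xbasic}, $\|f(t_\infty)\|_X\ge c\,m_js_j^{-1/2}=c\,2^jm_0/\rho$ for every $j$, with an absolute constant $c>0$. This is impossible, so $T_*\le t_\infty$.
\end{proof}

\subsection{Anisotropic blow-up}

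In this subsection $a|z|\le B\le b|z|$. By \eqref{Omega}, a bump concentrated near $v=0$ grows at the rate $\Omega(f)(0)$. We construct bumps that barely interact with themselves, but that raise this rate for all bumps at much smaller scales. Nesting infinitely many of them forces blow-up. Each bump consists of a thin slab and a thin tube perpendicular to it, as in the Knapp examples of harmonic analysis.

Fix $J\ge1$ and let $0<\delta<e^{-J}/4$. On the shell $e^{-J}\le|v|\le1$ put
\[
\phi_1=\delta^{-2/3}|v|^{-2}\one_{\{|v_3|\le\delta|v|\}},\qquad
\phi_2=\delta^{-4/3}|v|^{-2}\one_{\{|v/|v|-e_3|\le\delta\}},
\]
and extend both by zero. Let $\phi=\phi_1+\phi_2$ and $\psi_{J,\delta}(v)=\delta^{-2}\phi(v/\delta)$.

\begin{lemma}\label{bump}
The function $\psi=\psi_{J,\delta}$ is bounded and supported in $\{|v|\le\delta\}$. It satisfies
\[
\|\psi\|_{3/2,q}\le C_qJ^{1/q}\quad(1\le q<\infty),\qquad Q^+(\psi,\psi)(0)\ge8\pi^2aJ^2 .
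\]
As $\delta\to0$ with $J$ fixed, the following quantities tend to zero:
\[
\|\psi\|_1,\qquad\sup_v\int\frac{\psi(z)}{|z-v|}\dd z,\qquad P(\psi,\psi)(0),\qquad\|N(\psi)\|_X .
\]
\end{lemma}

\begin{proof}
We estimate each of the three terms of $N$ separately, so we may take $B=|z|$. Passing from $\phi$ to $\psi$ then multiplies the $L^1$ norm by $\delta$ and leaves all the other quantities unchanged. So it suffices to treat $\phi$.

Write $d=\delta^{2/3}$ for $i=1$ and $d=\delta^{4/3}$ for $i=2$. Then $\lambda|\{\phi_i>\lambda\}|^{2/3}\le C\min\{d\lambda,1\}$, and the left side vanishes for $d\lambda\ge e^{2J}$. This gives the Lorentz bound.

If $|\omega-e_3|\le\delta$, then the plane $\omega^\perp$ lies in $\{|v_3|\le\delta|v|\}$. Hence $\mathcal R\phi_1(\omega,0)=2\pi J\delta^{-2/3}$. The set of these $\omega$ has area $\pi\delta^2$. So \eqref{carleman} gives $Q^+(\phi_2,\phi_1)(0)=8\pi^2J^2$.

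In the rest of the proof, constants depend on $J$. The function $\phi_1$ is at most $C\delta^{-2/3}$ and is supported in the slab $\{|v_3|\le\delta,\ |v|\le1\}$. The function $\phi_2$ is at most $C\delta^{-4/3}$ and is supported in the tube $\{v_1^2+v_2^2\le\delta^2,\ |v|\le1\}$. The integrals of $|z-v|^{-1}$ over the slab and the tube are $O(\delta)$ and $O(\delta^2\log(1/\delta))$, uniformly in $v$. Thus
\begin{equation}\label{pot}
\|\phi\|_1+\sup_v\int\frac{\phi(z)}{|z-v|}\dd z\le C\delta^{1/3}.
\end{equation}

To bound $P$, consider a plane $\{z\cdot\omega=s\}$ with $s\ge e^{-J}>2\delta$. If $|\omega-e_3|\le\delta$, it misses the support of $\phi_1$ and meets the tube in area $O(\delta^2)$. If $|\omega_3|\le\delta$, it misses the support of $\phi_2$ and meets the slab in area $O(\delta)$. So $\mathcal R\phi(\omega,s)\le C\delta^{1/3}$ whenever $\phi(s\omega)\ne0$. By \eqref{carleman} and \eqref{pot}, $P(\phi,\phi)(0)\le C\delta^{2/3}$.

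Finally we bound $N(\phi)$. A sphere of radius $\varrho$ meets the slab in area at most $4\pi\delta\varrho$. It meets the tube in area at most $C\delta^{3/2}\varrho^{1/2}$. To see this, project onto the $(v_1,v_2)$-plane. The area element is at most $(\varrho/\tau)^{1/2}$, where $\tau$ is the distance to the boundary of the projected sphere. The part of a disc of radius $\delta$ on which $\tau<s$ has area $O(\delta\min\{s,\delta\})$, and integration gives the stated bound. Applying this to the collision sphere, we find
\[
|v-v_*|\int_{\SP}\phi(v')\dd\sigma\le C\big(\delta^{1/3}+\delta^{1/6}|v-v_*|^{-1/2}\big)\le C\delta^{1/6}\big(1+|v-v_*|^{-1}\big).
\]
By the collision symmetries, each of $R(\phi,\phi,\phi)$, $\phi Q^+(\phi,\phi)$ and $\phi P(\phi,\phi)$ has $L^1$ norm
\[
\iiint|v-v_*|\,\phi\,\phi_*\,\phi'\dd\sigma\dd v_*\dd v\le C\delta^{1/6+2/3},
\]
where we used \eqref{pot}. Each has $L^\infty$ norm at most $C\|\phi\|_\infty\|\phi\|_X^2\le C\delta^{-4/3}$. By \eqref{Xbasic}, their $X$ norms are at most $C\delta^{5/9-4/9}$.
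\end{proof}

\begin{proposition}\label{amplify}
Let $f_0\ge0$ be nonzero, bounded and compactly supported. Let $T<T_*(f_0)$, and put $u(t)=\Omega(f(t))(0)$. Fix $\alpha>0$ and $J\ge1$. For all sufficiently small $\delta$, the solution $g$ with datum $f_0+\alpha\psi_{J,\delta}$ has lifespan greater than $T$, and
\[
\Omega(g(t))(0)\ge u(t)+a\alpha^2J^2\exp\Big(2\int_0^tu\dd s\Big),\qquad0\le t\le T .
\]
\end{proposition}

\begin{proof}
Write $\psi=\psi_{J,\delta}$, and put
\[
p(t)=\alpha\exp\Big(\int_0^tu\dd s\Big),\qquad\tilde f=f+p\psi .
\]
All limits below are as $\delta\to0$ and are uniform on $[0,T]$. The function $\psi$ is bounded in $X$ uniformly in $\delta$. By Proposition \ref{local}(b), $f$ is bounded in $L^\infty$ and in every $L^1_s$. Applying \eqref{Xbasic} on dyadic shells shows that $\la v\ra f$ is bounded in $X$.

{\bf Step 1.} We claim that
\begin{equation}\label{cross}
\sup_{|v|\le1}\big[Q^+(\psi,f)+P(\psi,f)+P(f,\psi)+L(\psi)\big](v)\longrightarrow0 .
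\end{equation}
The last two terms are at most $C(1+\|f\|_\infty)\|\psi\|_1$. For $\chi\in C_c$, \eqref{carleman} and Lemma \ref{bump} give
\[
|Q^+(\psi,\chi)(v)|+|P(\psi,\chi)(v)|\le C_\chi\int\frac{\psi(z)}{|z-v|}\dd z\longrightarrow0
\]
uniformly in $v$. The compact set $\{f(t):0\le t\le T\}\subset X$ can be approximated arbitrarily well by finitely many such $\chi$. So \eqref{cross} follows from Proposition \ref{key}.

{\bf Step 2.} The function $\tilde f$ is bounded in $Y\cap L^1_3$, uniformly in $\delta$. It is an approximate solution with error
\[
e=Q(f)+up\psi-Q(f+p\psi).
\]
Expand $e$ by means of \eqref{Omega}. Up to bounded factors depending on $t$, the terms are of four kinds, and each tends to zero in $X$.

\begin{enumerate}
\item[(1)] The products of $\psi$ with $\Omega(f)(v)-\Omega(f)(0)$ and with the functions in \eqref{cross}. These coefficients tend to zero uniformly on the support of $\psi$. For the first one we use that $\Omega(f)$ is continuous in $(t,v)$.
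\item[(2)] The term $N(\psi)$, which is covered by Lemma \ref{bump}.
\item[(3)] The term $fL(\psi)\le C\|\psi\|_1\la v\ra f$.
\item[(4)] The terms $Q^+(\psi,f)$ and $Q^+(\psi,\psi)$, the $R$-terms containing both $f$ and $\psi$, and the products of $f$ with a $Q^+$- or $P$-term containing $\psi$. By Section 2 these are bounded in $L^\infty$ and are $O(\|\psi\|_1)$ in $L^1$. So \eqref{Xbasic} applies.
\end{enumerate}

Moreover, every term is $O(\|\psi\|_1)$ in $L^1$ and bounded in $L^1_4$. Hence $e\to0$ in $L^1_2$ as well, and so $e\to0$ in $Y$.

{\bf Step 3.} By Corollary \ref{pert}, $g$ exists beyond $T$ for small $\delta$, and $g-\tilde f\to0$ in $Y$. The functional $\Omega(\cdot)(0)$ is Lipschitz on bounded subsets of $Y$. By \eqref{cross} and Lemma \ref{bump},
\[
\Omega(g)(0)=u+p^2\big[Q^+(\psi,\psi)-2P(\psi,\psi)\big](0)+o(1)\ge u+8\pi^2ap^2J^2-o(1).
\]
Since $p$ is bounded below on $[0,T]$, the proposition follows.
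\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
It suffices to approximate a nonzero, bounded, compactly supported $g_0\ge0$, and we may assume that $T_*(g_0)>T$. Let $\varepsilon>0$. Choose $\Gamma>0$ so large that
\begin{equation}\label{Gamma}
a\varepsilon^24^{-k}\exp(\Gamma T2^{k-1})\ge\Gamma4^k\qquad\text{for all }k\ge1 .
\end{equation}
We apply Proposition \ref{amplify} repeatedly, to construct data $f_0^k=g_0+\chi_0+\dots+\chi_k$ whose solutions $f^k$ exist beyond $T$. Write $u_k(t)=\Omega(f^k(t))(0)$. At each stage we take $\delta$ so small that, in addition, $\|\chi_k\|_{L^1_2}\le\varepsilon2^{-k}$.

First take $\chi_0=\alpha\psi_{J,\delta}$ with $\alpha=J^{-(1+1/q)/2}$. Then
\[
\|\chi_0\|_{3/2,q}\le C_qJ^{-(1-1/q)/2},\qquad\alpha^2J^2=J^{1-1/q}.
\]
Since $q>1$, a large $J$ gives both $\|\chi_0\|_{3/2,q}\le\varepsilon$ and $u_0\ge\Gamma$ on $[0,T]$.

For $k\ge1$ take $\chi_k=\varepsilon2^{-k}\psi_{1,\delta_k}$. Then $\|\chi_k\|_X\le C\varepsilon2^{-k}$, and
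\[
u_k(t)\ge u_{k-1}(t)+a\varepsilon^24^{-k}\exp\Big(2\int_0^tu_{k-1}\dd s\Big),\qquad0\le t\le T .
\]
In particular, all $u_k$ are positive. Let $t_k=T(1-2^{-k})$. If $u_{k-1}\ge\Gamma4^{k-1}$ on $[t_{k-1},T]$, then $2\int_0^tu_{k-1}\dd s\ge\Gamma T2^{k-1}$ for $t\ge t_k$. So \eqref{Gamma} gives $u_k\ge\Gamma4^k$ on $[t_k,T]$. By induction, $u_k(T)\to\infty$.

The data $f_0^k$ converge in $Y$ to a compactly supported $f_0\ge0$, and
\[
\|f_0-g_0\|_{L^1_2}+\|f_0-g_0\|_{3/2,q}\le C_q\varepsilon .
\]
Suppose that $T_*(f_0)>T$. By Proposition \ref{local}(a), the solution $f$ is bounded in $L^1_4$ on $[0,T]$. Corollary \ref{pert} then gives $f^k(T)\to f(T)$ in $Y$. So $u_k(T)\to\Omega(f(T))(0)<\infty$, a contradiction. Hence $T_*(f_0)\le T$.
\end{proof}

\end{document}
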